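\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\AG}{\mathrm{AG}}
\newcommand{\LC}{\mathrm{LC}}

\title{A short proof of the characterisation of\\ polynomials of small range sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kiss, Mark\'o, Nagy and Somlai determined, for large primes $p$, the polynomials of degree $\frac{p-1}{2}$ over $\F_p$ whose values, read as integers in $[0,p-1]$, add up to $p$. We give a self-contained proof of about one page which works for every odd prime. The orthogonality of the translates of the Legendre symbol yields an exact formula for the values of such a polynomial, and one inequality then leaves two possibilities. The theorem of Lov\'asz and Schrijver on sets with few directions follows by counting pairs of points.
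\end{abstract}

\section{Introduction}

Let $p$ be an odd prime. By a theorem of R\'edei and Megyesi \cite{Redei}, a non-collinear set of $p$ points in the affine plane $\AG(2,p)$ determines at least $\frac{p+3}{2}$ directions. Lov\'asz and Schrijver \cite{LS} showed that all sets attaining this bound are affine images of one another.

One way to study such a set, introduced by Kiss and Somlai \cite{KS}, is to count its points on the lines of a parallel class and to interpolate these counts by a polynomial. The counts add up to $p$, which suggests the following notion. For $z\in\F_p$, let $[z]$ be its representative in $\{0,1,\ldots,p-1\}$. The \emph{range sum} of $P\in\F_p[x]$ is the integer $\sum_{x\in\F_p}[P(x)]$. Somlai \cite{Somlai} deduced the R\'edei--Megyesi bound from the fact that no non-constant polynomial of degree less than $\frac{p-1}{2}$ has range sum $p$. Our subject is the extremal case.

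\begin{theorem}\label{thm:main}
Let $p$ be an odd prime. A polynomial $P\in\F_p[x]$ of degree $\frac{p-1}{2}$ has range sum $p$ if and only if, for some $a\in\F_p$, it is one of
\begin{enumerate}[label=(\roman*)]
\item $1\pm(x-a)^{\frac{p-1}{2}}$,
\item $\frac{p+1}{2}\left(1\pm(x-a)^{\frac{p-1}{2}}\right)$.
\end{enumerate}
Thus an invertible affine substitution turns $P$ into $x^{\frac{p-1}{2}}+1$ or $\frac{p+1}{2}\big(x^{\frac{p-1}{2}}+1\big)$. For $p\ge5$ these two polynomials are inequivalent.
\end{theorem}

For $p\ge 520219910$ this is the main theorem of Kiss, Mark\'o, Nagy and Somlai \cite{KMNS}. They show that $P$ is fully reducible, rule out three ranges of leading coefficients with the help of Weil's bound, and give a separate uniqueness argument for each remaining value. Mark\'o \cite{Marko} followed the same plan with the Cauchy--Schwarz inequality in place of Weil's bound and reached $p>23$. According to \cite{MS}, the smaller primes were checked by Mark\'o and by Alexy. The statement can also be extracted from R\'edei's theory of lacunary polynomials, as we explain in Section~\ref{sec:conc}.

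What is new here is the proof. It needs neither full reducibility, nor bounds for incomplete character sums, nor lacunary polynomials, and it treats all odd primes alike. Its core is the identity of integers
\[
[P(x)]=1+\sum_{\gamma\in\Gamma}\left(\frac{x-\gamma}{p}\right),
\]
in which the size of the set $\Gamma\subseteq\F_p$ is the leading coefficient $c$ of $P$. It shows at once that no value of $P$ exceeds $c+1$.

The set $\Gamma$ and the equality $|\Gamma|=c$ come from \cite[Subsection 3.2]{KMNS}, as does the normalisation $c\le\frac{p-1}{2}$. Summation over $\Gamma$, which produces the quantity $c(p-c)$, occurs in \cite{Marko}. The orthogonality of the translates of the Legendre symbol is used in both papers, but only to obtain estimates; for instance, Mark\'o shows late in his argument that the dominant value of $P$ is within $1$ of $c+1$. We use it instead to recover all the values of $P$ exactly.

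As in \cite{KMNS}, the geometric result is a consequence. We write $Q$ for the set of nonzero squares in $\F_p$.

\begin{theorem}[Lov\'asz and Schrijver \cite{LS}]\label{thm:LS}
Let $p$ be an odd prime. Every set of $p$ points in $\AG(2,p)$ which determines exactly $\frac{p+3}{2}$ directions is an affine image of
\[
L=\{(0,0)\}\cup(Q\times\{0\})\cup(\{0\}\times Q).
\]
\end{theorem}

The paper is organised as follows. Section~\ref{sec:basic} recalls two textbook summation formulas, with proofs. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}: we derive the identity above, find the leading coefficient, and read off the polynomial. The remaining sections are not needed for that proof. Section~\ref{sec:LS} deduces Theorem~\ref{thm:LS}, and Section~\ref{sec:conc} contains two remarks and a question.

\section{Notation and basic facts}\label{sec:basic}

From now on $p=2n+1$ is an odd prime, and a sum with no specified range runs over $\F_p$. The leading coefficient of $P$ is denoted by $\LC(P)$. The Legendre symbol $\chi(x)=\big(\frac{x}{p}\big)$ is regarded as an integer, with $\chi(0)=0$. It reduces to $x^n$ modulo $p$, and $\sum_x\chi(x)=0$.

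\begin{lemma}\label{lem:sum}
If $F=\sum_{j=0}^{p-1}a_jx^j\in\F_p[x]$, then $\sum_xF(x)=-a_{p-1}$.
\end{lemma}

\begin{proof}
In $\F_p$ the power sum $\sum_x x^j$ is $0$ for $0\le j<p-1$ and is $-1$ for $j=p-1$.
\end{proof}

\begin{lemma}\label{lem:orth}
For $x,y\in\F_p$ we have
\[
\sum_\gamma\chi(x-\gamma)\chi(y-\gamma)=
\begin{cases}p-1&\text{if }x=y,\\ -1&\text{if }x\ne y.\end{cases}
\]
\end{lemma}

\begin{proof}
The case $x=y$ is clear. Otherwise the sum has absolute value at most $p-2$. It is congruent to $-1$ modulo $p$ by Lemma~\ref{lem:sum}, since $(x-\gamma)^n(y-\gamma)^n$ is monic of degree $p-1$ in $\gamma$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

Let $P$ have degree $n$ and range sum $p$. Put $f(x)=[P(x)]$ and $c=[\LC(P)]$. A substitution $x\mapsto ux$ with $\chi(u)=-1$ changes the sign of $\LC(P)$. Invertible affine substitutions preserve the range sum and the families (i) and (ii), so we may assume that $1\le c\le n$.

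\subsection{An identity for the values}

\begin{proposition}\label{prop:identity}
There is a set $\Gamma\subseteq\F_p$ of size $c$ such that
\begin{equation}\label{eq:identity}
f(x)-1=\sum_{\gamma\in\Gamma}\chi(x-\gamma)\qquad\text{for all }x\in\F_p.
\end{equation}
Moreover,
\begin{equation}\label{eq:moment}
\sum_x f(x)\big(f(x)-1\big)=c(p-c).
\end{equation}
\end{proposition}

\begin{proof}
Consider the integers
\[
T(\gamma)=\sum_y f(y)\chi(y-\gamma)\qquad(\gamma\in\F_p).
\]
Lemma~\ref{lem:sum}, applied to $P(y)(y-\gamma)^n$, gives $T(\gamma)\equiv-c\pmod p$. Also $|T(\gamma)|\le\sum_yf(y)=p$. Hence $T$ equals $p-c$ on some set $\Gamma$ and $-c$ elsewhere. As $\sum_\gamma T(\gamma)=0$, we have $|\Gamma|=c$.

Using first this description of $T$, and then its definition together with Lemma~\ref{lem:orth}, we obtain
\begin{equation}\label{eq:inversion}
p\sum_{\gamma\in\Gamma}\chi(x-\gamma)=\sum_\gamma T(\gamma)\chi(x-\gamma)=pf(x)-\sum_yf(y)=p\big(f(x)-1\big).
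\end{equation}
This is \eqref{eq:identity}. Now multiply \eqref{eq:identity} by $f(x)$ and sum over $x$. The right-hand side becomes $\sum_{\gamma\in\Gamma}T(\gamma)=c(p-c)$, which proves \eqref{eq:moment}.
\end{proof}

\subsection{The leading coefficient}

Let $m=\max_x f(x)$. By \eqref{eq:identity} we have $m\le c+1$. Since $P$ has at most $n$ roots, $f$ is positive at $n+1$ or more points. Over these points, the non-negative numbers $f(x)-1$ therefore add up to at most $p-(n+1)=n$. So \eqref{eq:moment} gives
\[
c(p-c)\ \le\ mn\ \le\ (c+1)n\ =\ c(p-c)-(c-1)(n-c).
\]
As $(c-1)(n-c)\ge0$, equality holds throughout. Thus $m=c+1$, and $c=1$ or $c=n$.

\subsection{Uniqueness}

If $c=1$, write $\Gamma=\{a\}$. Reducing \eqref{eq:identity} modulo $p$ gives $P(x)=1+(x-a)^n$, which is of type (i).

If $c=n$, translate the variable so that $f(0)=m=n+1$. At $x=0$ all $n$ terms on the right of \eqref{eq:identity} must then equal $1$, so $\Gamma=-Q$. Since $Q$ is the group of $n$-th roots of unity in $\F_p$, we have $\sum_{q\in Q}q^j=0$ for $0<j<n$. Reducing \eqref{eq:identity} modulo $p$ now gives
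\[
P(x)=1+\sum_{q\in Q}(x+q)^n=1+nx^n+n=\tfrac{p+1}{2}\,(1-x^n),
\]
which is of type (ii). In both cases the two sides agree on $\F_p$ and have degree less than $p$, so they are equal as polynomials.

Conversely, the nonzero values of a polynomial of type (i) are $1$, taken once, and $2$, taken $n$ times. For type (ii) they are $n+1$, taken once, and $1$, taken $n$ times. Both range sums are $p$, and for $p\ge5$ the maxima differ, so the two types are inequivalent. Theorem~\ref{thm:main} is proved.\qed

\section{The Lov\'asz--Schrijver theorem}\label{sec:LS}

We first note that the same computation contains Somlai's lower bound.

\begin{lemma}[Somlai \cite{Somlai}]\label{lem:somlai}
If $P$ has range sum $p$ and $\deg P<n$, then $P=1$.
\end{lemma}

\begin{proof}
Define $f$ and $T$ as above. This time Lemma~\ref{lem:sum} gives $p\mid T(\gamma)$. As $f$ is positive at more than $n$ points, $\chi(y-\gamma)$ is not constant on these points, so $|T(\gamma)|<p$. Hence $T=0$. The last two equalities of \eqref{eq:inversion} use only the range sum, and they yield $f=1$.
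\end{proof}

Let $S\subseteq\AG(2,p)$ consist of $p$ points and determine exactly $n+2$ directions, so that $n$ directions are not determined. For a nonzero linear form $\ell=ux+vy$, let $f_\ell(t)$ be the number of points of $S$ on the line $\ell=t$. Since $S$ is not a line, $f_\ell=[P_\ell]$ for a unique polynomial $P_\ell$ of degree less than $p$, called a \emph{projection polynomial} of $S$. Its range sum is $p$, and $P_\ell=1$ precisely when the direction of the line $\ell=0$ is not determined.

The next lemma is a special case of \cite[Proposition 3.1]{KS}. We use the power sum argument which \cite{KMNS} attributes to G\'acs.

\begin{lemma}\label{lem:degree}
Every projection polynomial of $S$ has degree at most $n$.
\end{lemma}

\begin{proof}
For $0\le j<n$, consider the binary form $G_j(u,v)=\sum_{(x,y)\in S}(ux+vy)^j$ of degree $j$. Its value at $(u,v)\ne(0,0)$ is $\sum_t t^jP_\ell(t)$. By Lemma~\ref{lem:sum} it vanishes at the $n$ points of the projective line for which $P_\ell=1$, so $G_j=0$. If some $P_\ell$ had degree $d>n$, the same lemma would give $G_{p-1-d}(u,v)=-\LC(P_\ell)\ne0$, a contradiction.
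\end{proof}

We finish by counting pairs of points. This count replaces the Plancherel formula used in \cite{KMNS}. It also appears in Sziklai's extension of Theorem~\ref{thm:LS} to smaller sets \cite{Sziklai}.

\begin{proof}[Proof of Theorem~\ref{thm:LS}]
For $p=3$ both $S$ and $L$ are triangles, so let $n\ge2$. By Lemmas \ref{lem:somlai} and \ref{lem:degree} and Theorem~\ref{thm:main}, each determined direction has a projection polynomial of type (i) or (ii). The number of ordered pairs of distinct points of $S$ in that direction is $\sum_tf_\ell(t)(f_\ell(t)-1)$, which equals $2n$ or $n(n+1)$, respectively. If $M$ directions are of type (ii), then
\[
2n(2n+1)=2n(n+2-M)+n(n+1)M.
\]
This simplifies to $(n-1)(M-2)=0$, so $M=2$.

We have found two non-parallel lines with $n+1$ points of $S$ on each. As $|S|=2n+1$, they meet in a point of $S$ and cover $S$. Taking them as the axes, we get $S=\{(0,0)\}\cup(A\times\{0\})\cup(\{0\}\times B)$ with $A,B\subseteq\F_p^*$. The projection polynomial for $\ell=x$ is of type (ii), has its maximum at $0$, and equals $1$ exactly on $A$. Hence $A$ is a coset of $Q$ in $\F_p^*$, and likewise so is $B$. Rescaling the axes takes $S$ to $L$.
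\end{proof}

\section{Concluding remarks and an open problem}\label{sec:conc}

\begin{remark}
If $P$ has range sum $p$ and degree less than $p$, put $R(x)=\prod_{a\in\F_p}(x-a)^{[P(a)]}$. Lagrange interpolation gives $(x^p-x)R'=-PR$, so $\deg R'=\deg P$. Thus $\deg P=\frac{p-1}{2}$ if and only if $R=x^p+g$ with $\deg g=\frac{p+1}{2}$. Theorem~\ref{thm:main} is therefore equivalent to the description of the fully reducible polynomials of this shape. R\'edei obtained that description by passing to a differential equation, in solving his Problem II over prime fields \cite{Redei}. Section~\ref{sec:proof} does not use his result, and so reproves it.
\end{remark}

\begin{remark}
Identity \eqref{eq:identity} suggests examples with larger range sums. Let $k\ge2$ and $p>\max\{k+2,5\}$. The polynomial $k+x^n+(x-1)^n$ has degree $n$. Its values are the integers $k+\chi(x)+\chi(x-1)$, so its range sum is $kp$. It takes the value $k+1$ at $x=1$. It also takes the values $k-2$, $k$ and $k+2$, because $(\chi(x),\chi(x-1))$ equals each of the four pairs of signs at least $\frac{p-5}{4}$ times (see \cite[Table 1]{KMNS}). A polynomial of the form $\alpha(x-a)^n+\beta$ takes at most three values. So such polynomials are not the only ones of degree at most $n$ and range sum $kp$, and \cite[Problem 5.2]{KMNS}, as stated, has a negative answer.
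\end{remark}

This example leads us to the following version of that question.

\begin{problem}
Given $k\ge2$, is there a constant $C_k$ such that, for every odd prime $p$, each polynomial of degree at most $\frac{p-1}{2}$ and range sum $kp$ is an $\F_p$-linear combination of $1$ and at most $C_k$ of the polynomials $(x-a)^{\frac{p-1}{2}}$?
\end{problem}

\begin{thebibliography}{9}

\bibitem{KMNS} G. Kiss, \'A. Mark\'o, Z. L. Nagy, G. Somlai, On polynomials of small range sum, arXiv:2311.06136.

\bibitem{KS} G. Kiss, G. Somlai, Special directions on the finite affine plane, arXiv:2109.13992.

\bibitem{LS} L. Lov\'asz, A. Schrijver, Remarks on a theorem of R\'edei, \emph{Studia Sci. Math. Hungar.} 16 (1981), 449--454.

\bibitem{Marko} \'A. Mark\'o, New bound on small range sum polynomials of degree $\frac{p-1}{2}$, arXiv:2409.03413.

\bibitem{MS} \'A. Mark\'o, G. Somlai, Degree gap of polynomials of small range sum, arXiv:2409.16437.

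\bibitem{Redei} L. R\'edei, \emph{L\"uckenhafte Polynome \"uber endlichen K\"orpern}, Birkh\"auser, Basel, 1970. English translation: \emph{Lacunary Polynomials over Finite Fields}, North-Holland, Amsterdam, 1973.

\bibitem{Somlai} G. Somlai, A new proof of R\'edei's theorem on the number of directions, arXiv:2212.12823.

\bibitem{Sziklai} P. Sziklai, Equality in the direction bound over prime fields, arXiv:2611.12055.

\end{thebibliography}

\end{document}
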